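\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\def\bb{\boldsymbol{\beta}}
\def\bv{\mathbf{b}}
\def\se{\sigma_\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of the convergence rate for estimating the dynamics of a monotone trajectory}

\vskip.1in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Paul, Peng and Burman showed that nonlinear least squares recovers the gradient
function of a monotone trajectory at the rate $n^{-2p/(2p+3)}$ in squared $L^2$-loss.
We give a short, self-contained proof of their consistency theorem and of its
sharpening without the logarithmic factor. It combines a deterministic inequality,
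obtained by inverting the trajectory, with a second moment calculation for a cosine
series. The solution of the differential equation is never differentiated with respect
to the parameter, and no covering argument or exponential inequality is used.
The proof needs only a finite noise variance, dispenses with sample splitting, and
gives the sharp rate for every $p\geq 2$ rather than $p\geq 4$.
\end{abstract}

\section{Introduction}

When a quantity such as the height of a child increases steadily with time, its rate of
growth can be regarded as a function of its current size. The trajectory then solves
an autonomous equation $X'=g(X)$, and it is natural to estimate the gradient function
$g$ from noisy measurements of $X$. One approach is to smooth the data first and then
regress the estimated derivative on the estimated state (Varah, 1982; Brunel, 2008).
Sch\"otz (2024) analyzes nonparametric estimators of this two-stage kind in several
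dimensions, and Sch\"otz and Siebel (2024) give lower bounds.

Paul, Peng and Burman (2016), abbreviated PPB below, instead expand $g$ in $M$ basis
functions and fit the solution of the equation to the data by least squares. For
$g\in C^p$ with $p\geq3$, their Theorem 3.1 gives the rate $n^{-2p/(2p+3)}\log n$.
Their Theorem 3.2 removes the logarithm when $p\geq4$. (Statement numbers and
comparisons refer to the arXiv version of August 2014.) The first proof linearizes the
trajectory in the coefficients. It bounds the inverse of the information matrix, controls
the remainder through perturbation bounds for the first and second parameter derivatives,
and treats the random terms with nets and exponential inequalities. The second proof
adds an expansion of the score equation. We know of no other proof for this estimator.

We obtain both theorems from one argument, which rests on two observations. First,
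although the trajectory depends nonlinearly on $g$, its inverse function is just a
primitive of $1/g$. This shows directly that the error in $g$, and the derivative of the
error in the trajectory, are at most a multiple of $M$ times the error in the trajectory,
up to a bias term. Second, this bound on the derivative is all that one needs to know about
the fitted curves. On functions obeying such a bound, the noise acts as it would on a linear
space of dimension $M$, as the Cauchy--Schwarz inequality in a cosine basis shows.

The individual tools are known. From PPB we keep the idea of measuring ill-posedness by an
interpolation inequality, which they apply to the linearized problem. They also write down
the inverse trajectory, in order to control the effect of the initial value. The factor $M$
plays the part of the sieve measure of ill-posedness of Blundell, Chen and Kristensen (2007).
Combining the basic inequality of least squares (van de Geer, 2000) with a stability estimate
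is a standard strategy for penalized estimators in nonlinear inverse problems
(Nickl, van de Geer and Wang, 2020; Werner and Hofmann, 2019). Bounding random terms in the
eigenbasis of a Sobolev norm is a device from the theory of penalized smoothing
(Silverman, 1982; Gu, 2013). It has been applied to inverse problems with finite variance
noise by Chen, Zhang and Zou (2021) and Sun, Zhang and Zhang (2025). Our contribution is the
nonlinear inequality of Proposition \ref{prop:inverse}, which makes this device available for
the unpenalized estimator of PPB and so removes the need for linearization.

Section \ref{sec:model} describes the estimator, Section \ref{sec:theory} states the results,
and Section \ref{sec:proofs} proves them. Section \ref{sec:discussion} comments on their scope.
The Appendix proves the standard rate for the preliminary endpoint estimates, so that no
result of PPB is used.

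\section{Model}\label{sec:model}

We observe
\begin{equation}\label{eq:model}
Y_j=X(T_j)+\varepsilon_j,\quad j=1,\ldots,n,\qquad\mbox{where}\quad X'(t)=g(X(t)),\quad t\in[0,1].
\end{equation}
Fix $\delta\in(0,1/2)$ and put
\[
I=[\delta,1-\delta],\qquad x_{0,\delta}=X(\delta),\qquad x_{1,\delta}=X(1-\delta),\qquad
J=[x_{0,\delta},x_{1,\delta}].
\]
The aim is to estimate $g$ on $J$. Let $\widehat x_0,\widehat x_1$ be preliminary estimates of the
endpoints of $J$, with error $d_n=\max_{j=0,1}|\widehat x_j-x_{j,\delta}|$. Let $M=M_n$ and
$\eta_M$ be nonrandom, with $M^{-3/2}\ll\eta_M\ll M^{-1}$. On the interval
$D_0=[\widehat x_0-\eta_M,\widehat x_1+\eta_M]$ choose basis functions $\phi_1,\ldots,\phi_M$, and
write $g_{\bb}=\sum_k\beta_k\phi_k$ for $\bb\in\mathbb{R}^M$. Denote by $X(t;\bb,a)$ the solution of
\begin{equation}\label{eq:ivp}
x'(t)=g_{\bb}(x(t)),\quad t\in I,\qquad x(\delta)=a.
\end{equation}
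The estimator of PPB is $\widehat g=g_{\widehat{\bb}}$, where $\widehat{\bb}$ is a local minimizer of
\begin{equation}\label{eq:loss}
\tilde L_\delta(\bb)=\sum_{j=1}^n\big(Y_j-X(T_j;\bb,\widehat x_0)\big)^2\,\mathbf{1}_I(T_j).
\end{equation}

\section{Consistency}\label{sec:theory}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_A$ for the norm of $L^2(A)$. The letters
$c,C$ denote positive nonrandom constants that may change from line to line. They do not depend
on $n$, $M$ or $\bb$.

\subsection{Assumptions}

\begin{itemize}
\item[{\bf A1}] For an integer $p\geq2$, the function $g$ is positive and of class $C^p$ on an open
interval containing $[X(0),X(1)]$.
\item[{\bf A2}] The basis has the following properties.
\begin{itemize}
\item[(i)] Each $\phi_k$ lies in $C^2(D_0)$, and its support $S_k$ has length at most $C/M$.
\item[(ii)] $\sum_k|\phi_k^{(j)}(x)|^2\leq CM^{1+2j}$ for $x\in D_0$ and $j=0,1,2$.
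\item[(iii)] $c|\bv|\leq\|g_{\bv}\|_{D_0}\leq C|\bv|$ for all $\bv\in\mathbb{R}^M$.
\item[(iv)] There is $\bb^*\in\mathbb{R}^M$ with
$\sup_J|g_{\bb^*}^{(j)}-g^{(j)}|\leq CM^{j-p}$ for $j=0,1$, and
$\sup_{t\in I}|X(t;\bb^*,x_{0,\delta})-X(t)|\leq CM^{-(p+1)}$.
\end{itemize}
\item[{\bf A3}] The $T_j$ are i.i.d.\ with a density $f_T$ on $[0,1]$ such that $c\leq f_T\leq C$.
\item[{\bf A4}] The $\varepsilon_j$ are i.i.d.\ and independent of the $T_j$, with mean $0$ and
fixed variance $\se^2\in(0,\infty)$.
\end{itemize}
The basis and $\bb^*$ depend on the data through $D_0$. It is enough that {\bf A2} hold, with
nonrandom constants, on an event whose probability tends to one.

These conditions are implied by those of PPB. They assume in addition that $p\geq3$, that the
$\phi_k$ have unit norm, that the first bound in (iv) holds for $j=2$, that the noise is
sub-Gaussian, and that $\widehat x_0,\widehat x_1$ come from an independent sample.

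Any endpoint estimates may be used in Theorem \ref{thm:main}. PPB take local polynomial
estimates, whose rate is classical (Fan and Gijbels, 1996).

\begin{lemma}\label{lem:pilot}
Assume {\bf A1}, {\bf A3} and {\bf A4}. Let $\widehat x_0,\widehat x_1$ be local polynomial estimates
of degree $q\geq p$, based on a sample of size of order $n$, with bandwidth $h\asymp n^{-1/(2p+3)}$.
Suppose that the kernel $\kappa$ is nonnegative, that $\int\kappa>0$, and that $|v|^m\kappa(v)$ is
bounded for every $m\geq0$. Then
\begin{equation}\label{eq:pilot}
d_n=O_P\big(n^{-(p+1)/(2p+3)}\big).
\end{equation}
\end{lemma}

\subsection{Rate of convergence}

Let $B_n=\{\bb:|\bb-\bb^*|\leq R_n\}$ for a nonrandom radius $R_n>0$. We suppose that
\begin{equation}\label{eq:growth}
M\to\infty,\qquad M^2=o(n),\qquad R_n=o(M^{-3/2}),\qquad d_n=o_P(M^{-3/2}).
\end{equation}
Denote the error of a candidate trajectory by
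\[
u_{\bb}(t)=X(t;\bb,\widehat x_0)-X(t),\qquad t\in I.
\]
The first result measures the ill-posedness of the nonlinear problem itself.

\begin{proposition}\label{prop:inverse}
Assume {\bf A1}, {\bf A2} and (\ref{eq:growth}). With probability tending to one, the following
holds for all $\bb\in B_n$. The function $u_{\bb}$ is well defined, lies in $C^1(I)$, depends
continuously on $\bb$ in the supremum norm, and satisfies
\begin{equation}\label{eq:inverse}
|\bb-\bb^*|+\|g_{\bb}-g\|_J+\|u_{\bb}'\|_I\leq CM\big(\|u_{\bb}\|_I+M^{-(p+1)}\big).
\end{equation}
On the same event,
\begin{equation}\label{eq:bias}
\sup_I|u_{\bb^*}|\leq C\big(M^{-(p+1)}+d_n\big).
\end{equation}
\end{proposition}

\begin{theorem}\label{thm:main}
Assume {\bf A1}--{\bf A4} and (\ref{eq:growth}). There are random variables $W_n\geq0$ with
$\mathbb{E}W_n^2\leq C\se^2M/n$ such that, with probability tending to one, $\tilde L_\delta$ attains
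its minimum over $B_n$ and every minimizer $\widehat{\bb}$ satisfies
\begin{equation}\label{eq:main}
|\widehat{\bb}-\bb^*|+\|\widehat g-g\|_J\leq CM\big(W_n+M^{-(p+1)}+d_n\big).
\end{equation}
\end{theorem}

The two theorems of PPB are special cases.

\begin{corollary}\label{cor:ppb}
Assume {\bf A1}--{\bf A4} with $p\geq3$, and (\ref{eq:pilot}). Let $c_1',c_2',C_0$ be any positive
constants, and suppose that
\begin{equation}\label{eq:range}
c_1'\Big(\frac{n}{\se^2}\Big)^{1/(2p+3)}\leq M\ll\Big(\frac{n}{\se^2\log n}\Big)^{1/7}.
\end{equation}
Put $\xi_n=\sqrt{\log n}\;n^{-(p+1)/(2p+3)}$, $\bar\alpha_n=c_2'M^{-2}$ and
\[
\alpha_n=C_0M\max\Big\{\se\sqrt{M\log n/n},\;M^{-(p+1)},\;\xi_n\Big\}.
\]
\begin{itemize}
\item[(a)] With probability tending to one, $\tilde L_\delta$ attains its minimum over the ball
$|\bb-\bb^*|\leq\bar\alpha_n$, and every such minimizer is a local minimizer of $\tilde L_\delta$ with
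$\int_J(\widehat g-g)^2\leq\alpha_n^2$.
\item[(b)] These minimizers satisfy
\[
\int_J(\widehat g-g)^2=O_P\Big(\frac{\se^2M^3}{n}+M^{-2p}+M^2(\se^2/n)^{2(p+1)/(2p+3)}\Big).
\]
For $M\asymp(n/\se^2)^{1/(2p+3)}$ the right side is $O_P((\se^2/n)^{2p/(2p+3)})$.
\end{itemize}
\end{corollary}

Part (a) is Theorem 3.1 of PPB. Part (b) is their Theorem 3.2, without its restrictions $p\geq4$ and
$M\ll(n/(\se^2\log n))^{1/9}$.

\begin{remark}\label{rem:p2}
For any $p\geq2$, assume (\ref{eq:pilot}) and take $M\asymp n^{1/(2p+3)}$ and $R_n=M^{-7/4}$. Then
(\ref{eq:growth}) holds, and the right side of (\ref{eq:main}) is $O_P(M^{-p})=o_P(R_n)$. Hence a
local minimizer attains the rate $n^{-2p/(2p+3)}$ for $p=2$ as well.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection*{Proof of Proposition \ref{prop:inverse}}

We use a form of the Halperin--Pitt inequality (see Mitrinovi\'c, Pe\v{c}ari\'c and Fink, 1991).

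\begin{lemma}\label{lem:interp}
If $w\in C^2(J)$ and $\ell>0$ is at most half the length of $J$, then
$\|w'\|_J\leq4\ell^{-1}\|w\|_J+\ell\|w''\|_J$.
\end{lemma}

\begin{proof}
For $x$ in the left half of $J$, Taylor's formula gives
\[
w'(x)=\frac{w(x+\ell)-w(x)}{\ell}-\int_0^\ell\Big(1-\frac y\ell\Big)w''(x+y)\,dy.
\]
By Minkowski's inequality, the norm of $w'$ on that half is at most
$2\ell^{-1}\|w\|_J+(\ell/2)\|w''\|_J$. The right half is symmetric.
\end{proof}

Choose a nonrandom $r_n=o(M^{-3/2})$ with $r_n\geq\max\{R_n,M^{-p}\}$ and
$\mathbb{P}(d_n\leq r_n)\to1$. We take $n$ large and work on the event where $d_n\leq r_n$ and
{\bf A2} holds. The rest of the argument is deterministic. Put
\[
K=[x_{0,\delta}-M^{-3/2},\,x_{1,\delta}+M^{-3/2}].
\]
By the choice of $\eta_M$, we have $J\subset K\subset D_0$, and $D_0\setminus J$ has length $o(1/M)$.
Fix $\bb\in B_n$, and write $e=g_{\bb}-g$ on $J$ and $s=|\bb-\bb^*|+M^{-p}$, so that $s\leq2r_n$.

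\medskip\noindent{\it Step 1: Bounds on $g_{\bb}$.}
For all $\bv\in\mathbb{R}^M$ and $j=0,1,2$,
\begin{equation}\label{eq:basis}
\sup_{D_0}|g_{\bv}^{(j)}|\leq CM^{j+1/2}|\bv|,\qquad
c|\bv|\leq\|g_{\bv}\|_J\leq C|\bv|,\qquad
\|g_{\bv}'\|_J\leq CM|\bv|.
\end{equation}
The first bound follows from {\bf A2}(ii) and the Cauchy--Schwarz inequality. It shows that
$\|g_{\bv}\|_{D_0\setminus J}=o(1)|\bv|$, so {\bf A2}(iii) gives the second. For the third, integrate
the inequality $(g_{\bv}')^2\leq CM^3\sum_kb_k^2\mathbf{1}_{S_k}$ and use {\bf A2}(i). Taking
$\bv=\bb-\bb^*$ and using {\bf A2}(iv), we get
\begin{equation}\label{eq:e}
\|e\|_J\leq Cs,\qquad\|e'\|_J\leq CMs,\qquad s\leq C(\|e\|_J+M^{-p}).
\end{equation}
In the same way, $|e|\leq CM^{1/2}s=o(1)$ and $|e'|\leq CM^{3/2}s=o(1)$ on $J$. In particular
$|\bb|\leq C\|g_{\bb}\|_J\leq C$, and so $|g_{\bb}''|\leq CM^{5/2}$ on $K$. Integrating from the
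nearest point of $J$, over a distance at most $M^{-3/2}$, gives $|g_{\bb}'|\leq CM$ on $K$. A second
integration shows that $g_{\bb}$ changes by at most $CM^{-1/2}$ over that distance. Thus
\begin{equation}\label{eq:K}
c\leq g_{\bb}\leq C\quad\mbox{and}\quad|g_{\bb}'|\leq CM\qquad\mbox{on }K.
\end{equation}

\medskip\noindent{\it Step 2: The inverse trajectory.}
For $a\in\{\widehat x_0,x_{0,\delta}\}$ define
\[
\tau_{\bb,a}(x)=\delta+\int_a^x\frac{dv}{g_{\bb}(v)}\quad(x\in K),\qquad\quad
w=\tau_{\bb,a}-X^{-1}\quad\mbox{on }J.
\]
By (\ref{eq:K}), the slope of $\tau_{\bb,a}$ lies between two positive constants. Since
$(X^{-1})'=1/g$,
\begin{equation}\label{eq:w}
w'=-\frac{e}{g\,g_{\bb}},\qquad
w''=-\frac{e'}{g_{\bb}^2}+g'\Big(\frac1{g^2}-\frac1{g_{\bb}^2}\Big).
\end{equation}
Also $|w(x_{0,\delta})|\leq Cd_n$, whence $\sup_J|w|\leq C(d_n+\|e\|_J)\leq Cr_n$. So $\tau_{\bb,a}$
sends the endpoints of $J$ to within $o(M^{-3/2})$ of the endpoints of $I$. It increases by at least
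$cM^{-3/2}$ across each component of $K\setminus J$, and therefore $\tau_{\bb,a}(K)\supset I$.
By separation of variables, (\ref{eq:ivp}) has the unique solution
\[
X(t;\bb,a)=\tau_{\bb,a}^{-1}(t)\in K,\qquad t\in I.
\]
Since the slopes are bounded below, two such solutions differ by at most $C$ times the supremum
distance between the corresponding functions $\tau$. This proves continuity in $\bb$. With
{\bf A2}(iv) it also proves (\ref{eq:bias}), because
$|\tau_{\bb^*,\widehat x_0}-\tau_{\bb^*,x_{0,\delta}}|\leq Cd_n$.

\medskip\noindent{\it Step 3: Interpolation.}
Take $a=\widehat x_0$. For $t\in I$,
\[
|w(X(t))|=\big|\tau_{\bb,a}(X(t))-\tau_{\bb,a}(X(t;\bb,a))\big|\leq C|u_{\bb}(t)|,
\]
so that $\|w\|_J\leq C\|u_{\bb}\|_I$ after the substitution $x=X(t)$. By (\ref{eq:e}) and (\ref{eq:w}),
we have $s\leq C(\|w'\|_J+M^{-p})$ and $\|w''\|_J\leq CMs$. Lemma \ref{lem:interp} with
$\ell=\theta/M$, where $\theta\in(0,1]$, now yields
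\[
s\leq C\big(\theta^{-1}M\|u_{\bb}\|_I+\theta s+M^{-p}\big),
\]
with $C$ independent of $\theta$. Fixing $\theta$ so that $C\theta\leq1/2$ gives
$s\leq C(M\|u_{\bb}\|_I+M^{-p})$. In view of (\ref{eq:e}), this bounds the first two terms in
(\ref{eq:inverse}). Finally,
\[
u_{\bb}'(t)=\big[g_{\bb}(X(t;\bb,a))-g_{\bb}(X(t))\big]+e(X(t)),
\]
so (\ref{eq:K}) gives $\|u_{\bb}'\|_I\leq CM\|u_{\bb}\|_I+C\|e\|_J$. This bounds the third term. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

For $u,v\in C^1(I)$ put
\[
\langle u,v\rangle_n=\frac1n\sum_{j:\,T_j\in I}u(T_j)v(T_j),\qquad
\langle\varepsilon,u\rangle_n=\frac1n\sum_{j:\,T_j\in I}\varepsilon_ju(T_j),
\]
and let $\|u\|_n^2=\langle u,u\rangle_n$ and $N(u)^2=\|u\|_I^2+M^{-2}\|u'\|_I^2$.
The next lemma contains all the probability in the proof. It holds for all $u$ at once,
which is why the basis and the initial value may depend on the data.

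\begin{lemma}\label{lem:noise}
Under {\bf A3} and {\bf A4} there are random variables $W_n,V_n\geq0$, with
$\mathbb{E}W_n^2\leq C\se^2M/n$ and $\mathbb{E}V_n^2\leq CM^2/n$, such that for all $u\in C^1(I)$,
\[
|\langle\varepsilon,u\rangle_n|\leq W_nN(u),\qquad
\Big|\|u\|_n^2-\int_Iu^2f_T\Big|\leq V_nN(u)^2.
\]
\end{lemma}

\begin{proof}
Let $L=1-2\delta$. Let $\psi_0=L^{-1/2}$ and $\psi_k(t)=(2/L)^{1/2}\cos(k\pi(t-\delta)/L)$, $k\geq1$,
be the cosine basis of $L^2(I)$, and put $a_k=\int_Iu\psi_k$. Integration by parts shows that the
coefficients of $u'$ in the corresponding sine basis are $-k\pi a_k/L$. By Parseval's identity,
\[
N(u)^2=\sum_{k\geq0}\lambda_ka_k^2,\qquad\mbox{where}\quad\lambda_k=1+\Big(\frac{k\pi}{LM}\Big)^2.
\]
Comparison with an integral gives $\sum_k\lambda_k^{-1}\leq1+LM/2\leq2M$. In particular
$\sum_k|a_k|<\infty$, so $\sum_ka_k\psi_k$ converges uniformly to $u$. Define
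\[
W_n^2=\sum_k\frac{\langle\varepsilon,\psi_k\rangle_n^2}{\lambda_k},\qquad
V_n^2=\sum_{k,l}\frac{\big(\langle\psi_k,\psi_l\rangle_n-\int_I\psi_k\psi_lf_T\big)^2}{\lambda_k\lambda_l}.
\]
Both inequalities follow by expanding $u$ and applying the Cauchy--Schwarz inequality. Each numerator
is the square of an average of $n$ independent centered variables, and the $\psi_k$ are uniformly
bounded. The numerators therefore have expectations at most $C\se^2/n$ and $C/n$, respectively.
Summing gives the moment bounds.
\end{proof}

We work on the event of Proposition \ref{prop:inverse}. There $\tilde L_\delta$ is continuous on the
compact set $B_n$, so it has a minimizer. For $\bb\in B_n$, inequality (\ref{eq:inverse}), the lower
bound on $f_T$ and Lemma \ref{lem:noise} give
\[
N(u_{\bb})^2\leq C\big(\|u_{\bb}\|_I^2+M^{-2(p+1)}\big)
\leq C\big(\|u_{\bb}\|_n^2+V_nN(u_{\bb})^2+M^{-2(p+1)}\big).
\]
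Since $M^2=o(n)$, we have $V_n\to0$ in probability. So with probability tending to one the middle
term can be absorbed, leaving
\begin{equation}\label{eq:N}
N(u_{\bb})\leq C\big(\|u_{\bb}\|_n+M^{-(p+1)}\big)\qquad\mbox{for all }\bb\in B_n.
\end{equation}
Let $\widehat{\bb}$ be any minimizer. Write $\widehat u=u_{\widehat{\bb}}$, $u^*=u_{\bb^*}$ and
$\rho=M^{-(p+1)}+d_n$. The residuals in (\ref{eq:loss}) are $\varepsilon_j-u_{\bb}(T_j)$, so
$\tilde L_\delta(\widehat{\bb})\leq\tilde L_\delta(\bb^*)$ is the first inequality in
\begin{align*}
\|\widehat u\|_n^2&\leq\|u^*\|_n^2+2\langle\varepsilon,\widehat u-u^*\rangle_n\\
&\leq\|u^*\|_n^2+2W_n\big(N(\widehat u)+N(u^*)\big)
\;\leq\;C\rho^2+CW_n\big(\|\widehat u\|_n+\rho\big).
\end{align*}
The second is Lemma \ref{lem:noise}, and the third uses (\ref{eq:bias}) and (\ref{eq:N}). Solving this
quadratic inequality gives $\|\widehat u\|_n\leq C(W_n+\rho)$. Then (\ref{eq:N}) gives
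$\|\widehat u\|_I\leq C(W_n+\rho)$, and (\ref{eq:inverse}) gives (\ref{eq:main}). \qed

\subsection*{Proof of Corollary \ref{cor:ppb}}

For $p\geq3$ we have $(p+1)/(2p+3)\geq4/9>3/7$, so (\ref{eq:range}) implies $M^3\xi_n\to0$.
Hence (\ref{eq:growth}) holds with $R_n=\bar\alpha_n$. Part (b) follows from (\ref{eq:main}),
(\ref{eq:pilot}) and $W_n=O_P(\se\sqrt{M/n})$.

The lower bound in (\ref{eq:range}) gives $M^{-(p+1)}=O(\xi_n/\sqrt{\log n})$. The right side of
(\ref{eq:main}) is therefore $O_P(\alpha_n/\sqrt{\log n})$, and is at most $\alpha_n$ with probability
tending to one. Moreover,
\[
M^2\alpha_n=C_0\max\Big\{\se\sqrt{M^7\log n/n},\;M^{2-p},\;M^3\xi_n\Big\}\to0.
\]
Thus $\alpha_n<\bar\alpha_n$ for large $n$. So $\widehat{\bb}$ is an interior point of the ball, and hence
a local minimizer. This proves (a). \qed

\section{Discussion}\label{sec:discussion}

PPB note that their theorems remain valid for equally spaced times, and the proof above also covers
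that case. If $T_j=j/n$, take $f_T=1$. The bound on $W_n$ is unchanged. The difference
$\|u\|_n^2-\|u\|_I^2$ is the error of a Riemann sum, so its absolute value is at most
\[
\frac Cn\Big(\|u\|_I^2+\int_I|uu'|\Big)\leq\frac{CM}{n}N(u)^2.
\]
Hence Lemma \ref{lem:noise} holds with $V_n=CM/n$.

Like the theorems of PPB, our results are statements in probability about minimizers in a shrinking ball
around $\bb^*$. We have not addressed how to find a starting value in that ball, for which PPB study a
two-stage estimator. Nor does our argument produce the linear expansion of $\widehat{\bb}$ that underlies
their approximate variance formula. What it shows is that the rate of convergence does not depend on
such an expansion.

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:pilot}}

We may take the sample size to be $n$. Fix $t\in\{\delta,1-\delta\}$, and put $v_j=(T_j-t)/h$,
$z(v)=(1,v,\ldots,v^q)^T$ and
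\[
S=\frac1{nh}\sum_{j=1}^n\kappa(v_j)z(v_j)z(v_j)^T.
\]
In the order of quadratic forms, $\mathbb{E}S\geq c\int_{|v|\leq\delta/h}\kappa(v)z(v)z(v)^Tdv$, and this
integral converges to a positive definite matrix. The entries of $S$ have variance $O(1/(nh))$. So $S$ is
invertible with probability tending to one, and $\|S^{-1}\|=O_P(1)$.

Let $Q$ be the Taylor polynomial of $X$ at $t$ of degree $p$. By {\bf A1}, $X\in C^{p+1}([0,1])$, so
$|X(T_j)-Q(T_j)|\leq Ch^{p+1}|v_j|^{p+1}$. The local fit reproduces $Q$ exactly. Its error at $t$ is
therefore the first coordinate of
\[
S^{-1}\Big[\frac1{nh}\sum_j\kappa(v_j)z(v_j)\varepsilon_j
+\frac1{nh}\sum_j\kappa(v_j)z(v_j)\big(X(T_j)-Q(T_j)\big)\Big].
\]
The first term in brackets has expected squared norm $O(\se^2/(nh))$, and the second has expected norm
$O(h^{p+1})$. For $h\asymp n^{-1/(2p+3)}$, both are $O_P(n^{-(p+1)/(2p+3)})$. \qed

\section*{References}

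\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Blundell, R., Chen, X. and Kristensen, D. (2007). Semi-nonparametric IV estimation of
shape-invariant Engel curves. {\it Econometrica} {\bf 75}, 1613--1669.
\item Brunel, N. J-B. (2008). Parameter estimation of ODE's via nonparametric estimators.
{\it Electronic Journal of Statistics} {\bf 2}, 1242--1267.
\item Chen, Z., Zhang, W. and Zou, J. (2021). Stochastic convergence of regularized solutions and their
finite element approximations to inverse source problems. arXiv:2104.02352.
\item Fan, J. and Gijbels, I. (1996). {\it Local Polynomial Modelling and Its Applications}. Chapman and Hall.
\item Gu, C. (2013). {\it Smoothing Spline ANOVA Models}, 2nd edition. Springer.
\item Mitrinovi\'c, D. S., Pe\v{c}ari\'c, J. E. and Fink, A. M. (1991). {\it Inequalities Involving
Functions and Their Integrals and Derivatives}. Kluwer.
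\item Nickl, R., van de Geer, S. and Wang, S. (2020). Convergence rates for penalized least squares
estimators in PDE constrained regression problems. {\it SIAM/ASA Journal on Uncertainty Quantification}
{\bf 8}, 374--413.
\item Paul, D., Peng, J. and Burman, P. (2016). Nonparametric estimation of dynamics of monotone
trajectories. {\it Annals of Statistics} {\bf 44}, 2401--2432. arXiv:1408.5339.
\item Sch\"otz, C. (2024). Nonparametric estimation of ordinary differential equations: Snake and Stubble.
arXiv:2407.14989.
\item Sch\"otz, C. and Siebel, M. (2024). Lower bounds for nonparametric estimation of ordinary
differential equations. arXiv:2407.14993.
\item Silverman, B. W. (1982). On the estimation of a probability density function by the maximum
penalized likelihood method. {\it Annals of Statistics} {\bf 10}, 795--810.
\item Sun, C., Zhang, W. and Zhang, Z. (2025). Quantitative estimates for a nonlinear inverse source
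problem in a coupled diffusion equations with uncertain measurements. arXiv:2504.19421.
\item van de Geer, S. (2000). {\it Empirical Processes in M-Estimation}. Cambridge University Press.
\item Varah, J. M. (1982). A spline least squares method for numerical parameter estimation in
differential equations. {\it SIAM Journal on Scientific and Statistical Computing} {\bf 3}, 28--46.
\item Werner, F. and Hofmann, B. (2019). Convergence analysis of (statistical) inverse problems under
conditional stability estimates. arXiv:1905.09765.
\end{list}

\end{document}
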